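\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm,slashed,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\lam}{\lambda_{JJJ}}
\def\<{\langle}
\def\>{\rangle}

\title{\bf Negative Charge Flux at the Conformal Collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Meltzer and Poland conjectured that in every unitary 3d CFT the
3-point function of non-Abelian currents lies between its free boson and
free fermion values. Equivalently, the charge flux in a state created by
a current is non-negative, and the sign of the gauge binding energy of
two distant particles in AdS depends only on their representation. We
show that this conjecture is false. We compute the $1/N$ correction to
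$\<JJJ\>$ in closed form for critical vector models whose auxiliary
fields are charged under the symmetry, for any simple group and any
representations. The Gross--Neveu model with fermions of integer isospin
$s$ and an auxiliary field of isospin $2s$ lies beyond the free fermion
value for every $s\geq2$. The scalar models always satisfy the bound at
this order. We also exhibit theories in which two gauge bosons in a
singlet state repel at long distance in AdS, even after gravity is
included.
\end{abstract}

\tableofcontents

\section{Introduction}

The lightcone bootstrap \cite{FKPS,KZ} determines the anomalous
dimensions of large spin double-twist operators from the operators of
lowest twist. In AdS these anomalous dimensions are the binding energies
of widely separated particles. Li, Meltzer and Poland \cite{LMP}
extended the method to external currents and stress tensors in 3d and
found two equivalences. First, stress tensor exchange is attractive
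exactly when the energy flux bounds of Hofman and Maldacena \cite{HM}
hold. Second, the sign of non-Abelian current exchange is fixed by the
representation of the 2-particle state exactly when
\begin{equation}\label{conj}
\frac{C_J}{8\pi}\leq\lam\leq\frac{C_J}{4\pi}.
\end{equation}
Here $C_J$ normalizes $\<JJ\>$, and $\lam$ is the parity even
coefficient in $\<JJJ\>$ left free by the Ward identity. The endpoints
are the free boson and free fermion values. They showed that
\eqref{conj} is equivalent to positivity of a charge flux 1-point
function, and conjectured that it holds in all unitary CFTs.

The energy flux bounds have since been proved \cite{HJK,HLMPR}, as has
the averaged null energy condition behind them \cite{FLPW,HKT}. To our
knowledge \eqref{conj} has remained open. It holds in free theories, in
superconformal theories, and at leading order in theories with slightly
broken higher spin symmetry \cite{LMP,MZ}. The coefficient $\lam$ also
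enters the numerical bootstrap of non-Abelian currents, for which large
$N$ predictions were requested in \cite{HRSV}. The $1/N$ corrections to
$\<JJJ\>$ in the $O(N)$ and Gross--Neveu models were computed in
\cite{Li}. Those to $\<JJT\>$ and $\<TTT\>$ were computed in \cite{GL},
and for Abelian gauge theories in \cite{GLR}. In all of these
calculations the field that mediates the interaction is a flavor
singlet.

In this paper we let that field carry charge. We take $\cN$ Majorana
fermions, made of many copies of a representation $r$ of a simple group
$G$, coupled to auxiliary scalars in representations $R$. Our main
result is
\begin{equation}\label{main}
\frac{4\pi\lam}{C_J}=1+\frac{1}{9\pi^2\cN}\sum_R\dim R
\left[3(23-2\pi^2)\frac{C_R}{C_r}-32\right]+O(\cN^{-2}),
\end{equation}
where $C_r$ and $C_R$ are quadratic Casimirs. The bracket is positive
for $C_R/C_r>3.271\ldots$, while this ratio can be arbitrarily close to
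$4$. For example, with $G=\SU(2)$, $N$ fermion multiplets of isospin $2$
and one auxiliary multiplet of isospin $4$,
\begin{equation}\label{example}
\frac{4\pi\lam}{C_J}=1+\frac{198-20\pi^2}{5\pi^2N}+O(N^{-2}).
\end{equation}
Since $\pi^2<9.9$, this unitary, parity invariant CFT violates
\eqref{conj} at all sufficiently large $N$. The calculation is analytic,
and its level of rigor is that of the standard $1/N$ expansion. The
violation concerns the upper bound. We do not settle whether the lower
bound holds on its own.

We place the detector in a direction where the leading order flux
vanishes, so that only tree level 4-particle production is needed. This
method was used for the energy flux in \cite{GLR}. The new ingredient is
a formula that writes the non-Abelian charge flux as a sum over pairs of
particles. When the auxiliary field is charged, some pairs can have
negative weight.

Section~\ref{sec:corr} recalls how the flux determines $\lam$ and
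defines the models. Section~\ref{sec:flux} reduces the $1/N$ correction
to two integrals, which we evaluate for fermions in
Section~\ref{sec:ferm} and for scalars in Section~\ref{sec:scal}.
Section~\ref{sec:dt} applies the result to double-twist operators, and
Section~\ref{sec:disc} discusses open questions. The appendices contain
a one-loop vertex and two checks.

\section{Correlation Functions and Models}\label{sec:corr}

\subsection{Charge 1-point Function}

We use signature $(+,-,-)$. Create a state with $\epsilon\cdot J^b$ at
momentum $q=(1,0,0)$, where $\epsilon=(0,\bm\epsilon)$ and $\bm\epsilon$
is a real unit vector. Let $\cQ^c(\bm n)$ be the charge per unit angle
that reaches infinity in the direction $\bm n$ \cite{HM}. The generators
obey $[T^a,T^b]=if^{abc}T^c$, with $f^{acd}f^{bcd}=C_A\delta^{ab}$. In
3d, $\<J^aJ^bJ^c\>$ is proportional to $f^{abc}$ \cite{GPY}. In a parity
invariant theory we can therefore write
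\begin{equation}\label{deff}
-\frac{if^{acb}}{C_A}\,
\frac{2\pi\<J^a|\cQ^c(\bm n)|J^b\>}{\<J^d|J^d\>}
=f_\parallel\cos^2\chi+f_\perp\sin^2\chi ,
\end{equation}
where all adjoint indices are summed and
$\cos\chi=\bm\epsilon\cdot\bm n$. The right hand side is $2\pi$ times
the flux of any $\mathrm U(1)\subset G$ charge in a state created by a
current of unit charge.

The flux is linear in $\<JJJ\>$, whose two parity even structures are
realized by free fields \cite{OP}. Free scalars give $2\cos^2\chi$ and
free fermions give $2\sin^2\chi$. Hence, as in Appendix E of \cite{LMP},
\begin{equation}\label{dict}
f_\parallel=4\Big(1-\frac{4\pi\lam}{C_J}\Big),\qquad
f_\perp=2\Big(\frac{8\pi\lam}{C_J}-1\Big).
\end{equation}
The conjecture says that both numbers are non-negative.

\subsection{Large $N$ Vector Models}\label{sec:models}

Let $r$ be a nontrivial real irreducible representation of $G$. Take
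$\cN=N\dim r$ two-component Majorana fermions, or real scalars,
transforming in $r$ and in the vector of $O(N)$. Choose some irreducible
components $R$ of $\mathrm{Sym}^2r$. They are spanned by real symmetric
$\cN\times\cN$ matrices $y^A$ that commute with $O(N)$, and we normalize
$\tr\,y^Ay^B=\delta^{AB}$. The critical theories are
\begin{equation}\label{lag}
\mathcal L_F=\tfrac i2\bar\psi\slashed\partial\psi
+\tfrac12\sigma^A\bar\psi y^A\psi,\qquad
\mathcal L_B=\tfrac12(\partial\phi)^2+\tfrac12\sigma^A\phi\, y^A\phi .
\end{equation}
We send $N\to\infty$ with $G$, $r$ and $R$ fixed. The matter bubble
induces a propagator for $\sigma$, whose magnitude at Euclidean momentum
$p$ is
\begin{equation}\label{prop}
D_F=16/|p|,\qquad D_B=16|p| .
\end{equation}
This is the usual $1/N$ expansion \cite{MZJ}. Gross--Neveu fixed points
with a charged $\sigma$ have been studied, for example, in
\cite{Gracey}.

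Our counterexamples are the fermionic theories with $G=\SU(2)$, $r$ of
integer isospin $s$, and a single $R$ of isospin $2s$. Adding a kinetic
term, a mass term and a positive quartic coupling for $\sigma$ turns
$\mathcal L_F$ into a local, unitary, super-renormalizable Yukawa theory.
The CFT is its critical point. There the large $N$ effective potential
is a positive multiple of $\tr|\sigma^Ay^A|^3$, with a unique minimum at
$\sigma=0$.

No marginal coupling can spoil this fixed point at higher orders in
$1/N$. At $N=\infty$ the $O(N)$ invariant single-trace scalars are
$\sigma$, of dimension $1$, and bilinears of dimension $2$ and isospin
$0,2,\dots,2s-2$. All of them are parity odd. Thus $\sigma^3$ is parity
odd, while $\sigma$ times a bilinear contains no $\SU(2)$ singlet. The
only nontrivial scalar primary with $\Delta\leq3$ that preserves all the
symmetries is $\sigma^A\sigma^A$, whose coefficient we tune. These CFTs
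therefore have the same status as the ordinary large $N$ Gross--Neveu
model.

\section{Charge Flux at Order $1/N$}\label{sec:flux}

\subsection{Final States}

In perturbation theory the flux is a cross section weighted by
$\cQ^c(\bm n)=\sum_lT^c_l\,\delta(\bm n-\bm n_l)$. Here $\bm n_l$ is the
direction of the $l$-th outgoing particle and $T_l^c$ acts on its flavor
index \cite{HM,BHKSZ}. The amplitude to produce $n$ pairs scales as
$N^{1-n}$, and the sum over $O(N)$ indices gives $N^n$. Such states
therefore contribute at order $N^{2-n}$, and we only need $n=1,2$.

The phase space of two bodies with total invariant mass $M$ is $1/(4M)$
times the average over one angle, whatever their individual masses. The
tree level amplitude for one pair is $T^a\sin\chi$ for fermions and
$T^a\cos\chi$ for scalars, up to a phase. Including a factor $1/2$ for
identical particles, the leading norm is
\begin{equation}\label{norm}
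\<J^d|J^d\>=\tfrac12\cdot\tfrac14\cdot\tfrac12\,\tr\,T^dT^d
=\frac{\cN C_r}{16}.
\end{equation}

From now on we take $\bm\epsilon\parallel\bm n$ for fermions and
$\bm\epsilon\perp\bm n$ for scalars, and write $f_0$ for $f_\parallel$
or $f_\perp$ respectively. The tree level pair amplitude then vanishes,
and so does its interference with any regulated virtual correction. At
order $1/N$, $f_0$ is the 4-particle contribution divided by
\eqref{norm}. We verify in Section~\ref{sec:IR} that the infrared
regulator can be removed.

\subsection{4-particle Amplitudes}

Let $(12)$ and $(34)$ be the two $O(N)$ singlet pairs. Different
pairings interfere only at higher order in $1/N$, so we keep this one
with a symmetry factor $3/4!=1/8$. Set
\begin{equation}
P=p_1+p_2,\quad P'=p_3+p_4,\quad m^2=P^2,\quad m'^2=P'^2,\quad S=m+m'.
\end{equation}
The exchange of $\sigma$ carries the invariant flavor tensor
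$|C\>=\sum_Ay^A_{12}\,y^A_{34}$, which obeys $\sum_jT^a_j|C\>=0$.

There are five diagrams. The current can attach to any of the four legs,
or to the $\sigma$ line through a matter triangle. The last diagram has
flavor factor $\frac12(T_1+T_2-T_3-T_4)^a|C\>$. The current does not mix
with a scalar bilinear, because $T^a$ is antisymmetric. For this reason
$\sigma^3$ and $\phi^6$ vertices do not enter at this order. Up to an
overall phase, the amplitude is
\begin{equation}\label{amp}
\mathcal M^a=16\sum_{j=1}^4A_j\,T^a_j|C\> .
\end{equation}
By Appendix~\ref{app:tri} the triangle is proportional to
\begin{equation}\label{Gamma}
\Gamma=\frac{\epsilon\cdot(P-P')+(m-m')\,\epsilon\cdot q}{1+S},
\end{equation}
where we momentarily allow $\epsilon\cdot q\neq0$.

For fermions, let $\bar\jmath$ be the partner of leg $j$. Attaching the
current to leg $j$ replaces $\bar u_jv_{\bar\jmath}$ by
$\bar u_j\slashed\epsilon(\slashed p_j-\slashed q)v_{\bar\jmath}/(q-p_j)^2$.
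We write the numerator as $F_j\,\bar u_jv_{\bar\jmath}$, where
\begin{equation}\label{Fj}
F_j=\frac{\tr[\slashed p_j\slashed\epsilon(\slashed p_j-\slashed q)
\slashed p_{\bar\jmath}]}{2p_j\cdot p_{\bar\jmath}}
=\epsilon\cdot(2p_j-q)+
\frac{(\epsilon\cdot p_{\bar\jmath})(q\cdot p_j)
-(\epsilon\cdot p_j)(q\cdot p_{\bar\jmath})}{p_j\cdot p_{\bar\jmath}} .
\end{equation}
Using $|\bar u_1v_2|=m$, $|\bar u_3v_4|=m'$ and \eqref{prop}, we get
\begin{equation}\label{AF}
A_{j}=\frac{mF_j}{(q-p_j)^2}+\frac\Gamma2\quad(j=1,2),\qquad
A_{j}=\frac{m'F_j}{(q-p_j)^2}-\frac\Gamma2\quad(j=3,4).
\end{equation}
For scalars the same diagrams give
\begin{equation}\label{AB}
A_{j}=\frac{m'\epsilon\cdot(2p_j-q)}{(q-p_j)^2}-\frac\Gamma2\quad(j=1,2),
\qquad
A_{j}=\frac{m\,\epsilon\cdot(2p_j-q)}{(q-p_j)^2}+\frac\Gamma2\quad(j=3,4).
\end{equation}
Current conservation fixes the sign and normalization of the triangle
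relative to the other diagrams. Indeed, for $\epsilon=q$ we have
$\Gamma=m-m'$, and in both models all four $A_j$ equal $-S/2$. Then
\eqref{amp} vanishes, as it must.

\subsection{Flavor Sums}

We treat the generators as operators on $|C\>$, as is done for color in
\cite{CS}. Define
\begin{equation}
g_{ij}=\<C|T^a_iT^a_j|C\>,\qquad
w_{ilj}=-\frac{if^{acb}}{C_A}\<C|T_i^aT_l^cT_j^b|C\> .
\end{equation}
When particle $l$ is detected, its weight in \eqref{deff} is
$256\sum_{i,j}w_{ilj}A_i^*A_j$. The identity
$f^{abc}T^aT^b=\frac i2C_AT^c$ gives
\begin{equation}
w_{llj}=w_{jll}=\tfrac12g_{lj}\quad(\text{all }j),\qquad
w_{jlj}=-\tfrac12g_{lj}\quad(j\neq l).
\end{equation}
If $i,l,j$ are all different, two of them belong to the same pair.
Exchanging these two legs preserves $|C\>$ and reverses the sign of the
operator, so $w_{ilj}=0$. Since $g_{ll}=-\sum_{j\neq l}g_{lj}$, the sum
becomes
\begin{equation}\label{dipole}
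\sum_{i,j}w_{ilj}A_i^*A_j=-\frac12\sum_{j\neq l}g_{lj}\,|A_l-A_j|^2 .
\end{equation}
On the component of $|C\>$ associated with $R$ we have
$(T_1+T_2)^2=C_R$ and $T_3+T_4=-(T_1+T_2)$. Together with the symmetry
within each pair, this gives
\begin{equation}\label{gij}
-g_{12}=\sum_R\dim R\,\Big(C_r-\frac{C_R}2\Big),\qquad
-g_{13}=-g_{14}=\sum_R\dim R\,\frac{C_R}4 .
\end{equation}

\subsection{Phase Space}

Write $P=(E,k,0)$ and $P'=(E',-k,0)$, so that
\begin{equation}
E=\tfrac12(1+m^2-m'^2),\qquad E'=1-E,\qquad k^2=E^2-m^2=E'^2-m'^2 .
\end{equation}
We also define $\Pi=P\cdot P'=E-m^2=E'-m'^2$. Let $\theta$ and $\theta'$
be the decay angles in the rest frames of the two pairs, and put
$x=k\cos\theta$, $x'=k\cos\theta'$. Then
\begin{equation}\label{mom}
p_2=\tfrac12(E+x,\;k+E\cos\theta,\;m\sin\theta),\qquad
p_3=\tfrac12(E'-x',\;E'\cos\theta'-k,\;m'\sin\theta').
\end{equation}
Legs 1 and 4 follow by shifting the angles by $\pi$. The denominators we
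need are $(q-p_2)^2=E'-x$ and $(q-p_3)^2=E+x'$. The measure is
\begin{equation}
d\Phi_4=\frac{dm^2}{2\pi}\frac{dm'^2}{2\pi}\,
\frac14\,\frac1{4m}\,\frac1{4m'}\,\<\cdots\>
=\frac{dm\,dm'}{64\pi^2}\<\cdots\>
\end{equation}
on the triangle $m,m'\geq0$, $S\leq1$. The brackets denote uniform
averages over $\theta$ and $\theta'$. The remaining average, over the
overall orientation, removes the factor $2\pi\delta(\bm n-\bm n_l)$.

The four particles contribute equally, so we detect particle 1. Taking
$\bm\epsilon=\bm n_1$ for fermions and $\bm\epsilon\perp\bm n_1$ for
scalars, define
\begin{equation}
I_{1j}=\int dm\,dm'\,\big\<(A_1-A_j)^2\big\>,\qquad I_{14}=I_{13}.
\end{equation}
The numerator of \eqref{deff} is
$4\cdot\frac18\cdot\frac{256}{64\pi^2}\cdot\frac12
(-g_{12}I_{12}-2g_{13}I_{13})$. Dividing by \eqref{norm} gives
\begin{equation}\label{master}
f_0=\frac{16}{\pi^2\cN}\sum_R\dim R
\left[\Big(1-\frac{C_R}{2C_r}\Big)I_{12}+\frac{C_R}{2C_r}I_{13}\right]
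+O(N^{-2}).
\end{equation}
The flux is manifestly positive when all $C_R\leq2C_r$, and in
particular for a neutral $\sigma$. In general $C_R\leq4C_r$, since
$(T_1-T_2)^2\geq0$. A negative flux therefore requires
$I_{13}<I_{12}/2$.

All the angular averages follow by partial fractions from
\begin{equation}\label{avg}
\Big\<\frac1{E\pm x}\Big\>=\frac1m,\qquad
\Big\<\frac1{(E\pm x)^2}\Big\>=\frac E{m^3},\qquad
\Big\<\frac1{(E-x)(E'-x)}\Big\>=\frac1{mm'S},
\end{equation}
and their images under $(E,m)\leftrightarrow(E',m')$. In particular, the
direction $\bm n\equiv\bm n_1=(k-E\cos\theta,\,-m\sin\theta)/(E-x)$ has
$\<n_y\>=\<n_xn_y\>=0$ and
\begin{equation}\label{th}
\<n_x\>=t\equiv\frac k{E+m},\qquad
\<n_y^2\>=h\equiv\frac m{E+m}=\frac{2m}{(1+m)^2-m'^2}.
\end{equation}
These quantities obey
\begin{equation}\label{ids}
\begin{gathered}
t^2=1-2h,\qquad \frac{2k}{1+S}=t(1+m-m'),\\
\frac{\Pi h}m=1-(1+m)h,\qquad m'^2h=(1+m)^2h-2m .
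\end{gathered}
\end{equation}
Finally, with $L=\log(1/m)$,
\begin{equation}\label{hint}
\int_0^{1-m}h\,dm'=\frac{mL}{1+m},\qquad
\int_0^{1-m}h^2\,dm'=\frac{m(1-m)}{2(1+m)^2}+\frac{m^2L}{(1+m)^3}.
\end{equation}
The last integration uses $\int_0^1m^nL\,dm=(n+1)^{-2}$ and
$\int_0^1L\,dm/(1+m)=\pi^2/12$.

\section{Fermionic Models}\label{sec:ferm}

Write the first terms in \eqref{AF} as $\bm\epsilon\cdot\bm a_j$.
Inserting \eqref{mom} into \eqref{Fj} gives
\begin{equation}\label{avec}
\bm a_2=\frac{\big(m(E'\cos\theta-k),\;\Pi\sin\theta\big)}{E'-x},\qquad
\bm a_3=\frac{\big(m'(k+E\cos\theta'),\;\Pi\sin\theta'\big)}{E+x'} .
\end{equation}
Our polarization is $\epsilon=p_1/p_1^0-q$. Since $F_1$ vanishes for
$\epsilon\propto p_1$, we have $\bm n\cdot\bm a_1=m$.

\subsection{Particles in the Same Pair}

The triangle cancels in $A_1-A_2$, which leaves
\begin{equation}
A_1-A_2=m-\bm n\cdot\bm a_2=\frac{2m(\Pi-x)}{(E-x)(E'-x)}
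=\frac{2m}{m'^2-m^2}\left[\frac{m'^2}{E'-x}-\frac{m^2}{E-x}\right].
\end{equation}
By \eqref{avg},
\begin{equation}
\big\<(A_1-A_2)^2\big\>
=\frac{4m^2}{(m'^2-m^2)^2}\Big[mE+m'E'-\frac{2mm'}S\Big]
=\frac{2m^2(1+S^2)}{S^3}.
\end{equation}
Integrating first over $m$ at fixed $S$, we find
\begin{equation}\label{I12F}
I_{12}=\frac23\int_0^1dS\,(1+S^2)=\frac89 .
\end{equation}

\subsection{Particles in Different Pairs}

Now the triangle contributes $\Gamma=-2kn_x/(1+S)$. The unit vector
$\bm\nu=(k+E\cos\theta',\,m\sin\theta')/(E+x')$ is independent of
$\bm n$ and has the same distribution. In terms of it,
\begin{equation}\label{W}
A_1-A_3=m-\bm n\cdot\bm W,\qquad
\bm W=\Big(m'\nu_x+t(1+m-m'),\;\frac{\Pi}{m}\nu_y\Big).
\end{equation}
The component $W_x$ has mean $t(1+m)$ and variance $m'^2h$, and
$\<W_y^2\>=\Pi^2h/m^2$. Using \eqref{th} and then \eqref{ids},
\begin{align}
\big\<(A_1-A_3)^2\big\>
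&=m^2-2m(1+m)t^2+(1-h)\big[(1+m)^2t^2+m'^2h\big]+\frac{\Pi^2h^2}{m^2}
\nonumber\\
&=2(1-m)+(2m^2-4)h+2(1+m)^2h^2 .
\end{align}
Equation \eqref{hint} then gives
\begin{equation}\label{I13F}
I_{13}=\int_0^1dm\left[(1-m)(2-m)+2m^2L-\frac{4mL}{1+m}\right]
=\frac{\pi^2}3-\frac{53}{18}.
\end{equation}
The ratio $I_{13}/I_{12}\approx0.389$ is below $1/2$.

\subsection{Infrared Finiteness}\label{sec:IR}

A charge detector, unlike an energy detector, does not suppress soft
particles. We should therefore check that nothing is lost at the
boundary of phase space. A local and symmetric regulator is a small term
$\mu\,\sigma^A\sigma^A$, normalized so that $D_F=16/(|p|+\mu)$ with
$\mu>0$. The theory then flows to free massless fermions, which are
genuine asymptotic states.

The regulator multiplies each $\sigma$ propagator by $m/(m+i\mu)$ or
$m'/(m'+i\mu)$. These factors have modulus at most one and tend to one
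as $\mu\to0$. In $A_1-A_2$ such a factor appears only as an overall
multiplier. In $A_1-A_3$ they multiply the three terms $m$,
$\bm n\cdot\bm a_3$ and $\Gamma$ separately. The first and third are
bounded, and
\begin{equation}
\<(\bm n\cdot\bm a_3)^2\>=(1-h)^2m'^2+\big(1-(1+m)h\big)^2\leq2 .
\end{equation}
By dominated convergence, the regulated integrals tend to \eqref{I12F}
and \eqref{I13F}.

\subsection{Violation of the Bound}

Substituting the two integrals into \eqref{master} gives
\begin{equation}
f_\parallel=\frac{4}{9\pi^2\cN}\sum_R\dim R
\left[32-3(23-2\pi^2)\frac{C_R}{C_r}\right]+O(N^{-2}).
\end{equation}
By \eqref{dict}, this is the result \eqref{main}.

Let $\delta=4\pi\lam/C_J-1$, so that the conjecture requires
$\delta\leq0$. The $\SU(2)$ models of Section~\ref{sec:models} have
$\cN=(2s+1)N$, $\dim R=4s+1$ and $C_R/C_r=2(2s+1)/(s+1)$. Hence
$\delta=\delta_s/N+O(N^{-2})$, with
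\begin{equation}\label{deltas}
\delta_s=\frac{(4s+1)\big[(244-24\pi^2)s+106-12\pi^2\big]}
{9\pi^2(2s+1)(s+1)} .
\end{equation}
The square bracket increases with $s$, and at $s=2$ it equals
$594-60\pi^2>0$. We conclude that \emph{for every integer $s\geq2$ and
all sufficiently large $N$, $\lam>C_J/4\pi$.} In these theories a
current that injects positive charge produces a negative mean charge
flux along its polarization axis.

Numerically, $\delta_1\approx-0.050$, $\delta_2\approx0.012$ and
$\delta_3\approx0.047$, while $\delta_s\to0.16$ at large $s$. The most
familiar models lie below the threshold $C_R/C_r=32/(69-6\pi^2)$. The
ratio is $0$ in the ordinary Gross--Neveu model and $8/3$ in the chiral
Heisenberg model.

\section{Scalar Models}\label{sec:scal}

For scalars $\epsilon\cdot p_1=0$, so that
$(\epsilon\cdot p_2)^2=(\epsilon\cdot P)^2=k^2n_y^2$. From \eqref{AB}
and \eqref{avg},
\begin{equation}
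\big\<(A_1-A_2)^2\big\>
=4m^2m'^2\Big\<\frac{k^2-x^2}{(E-x)^2(E'-x)^2}\Big\>
=\frac{2mm'(1-S^2)}{S^3}.
\end{equation}
This gives $I_{12}=\frac13\int_0^1dS\,(1-S^2)=\frac29$.

For particles in different pairs we find
\begin{equation}
A_1-A_3=\bm\epsilon\cdot\bm U,\qquad
\bm U=\Big(\frac{\Pi\nu_x-k}m+t(1+m-m'),\;m'\nu_y\Big).
\end{equation}
The component $U_x$ has mean $-tm'$ and variance $\Pi^2h/m^2$. Since
$\<\epsilon_x^2\>=h$,
\begin{align}
\big\<(A_1-A_3)^2\big\>
&=h\Big(t^2m'^2+\frac{\Pi^2h}{m^2}\Big)+(1-h)m'^2h\nonumber\\
&=1-4m+2m(m+4)h-2(1+m)^2h^2,
\end{align}
and therefore
\begin{equation}
I_{13}=\int_0^1dm\left[(1-m)(1-5m)+\frac{2m^2(m+3)L}{1+m}\right]
=\frac{\pi^2}3-\frac{28}9 .
\end{equation}
At any fixed point described by $\mathcal L_B$, equations \eqref{dict}
and \eqref{master} now give
\begin{equation}\label{mainB}
\frac{8\pi\lam}{C_J}=1+\frac4{9\pi^2\cN}\sum_R\dim R
\left[4-3(10-\pi^2)\frac{C_R}{C_r}\right]+O(N^{-2}).
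\end{equation}
Every term is positive, because $C_R\leq4C_r$ and $12(10-\pi^2)<4$. Thus
all of these models move into the interior of \eqref{conj}. The special
cases of \eqref{main} and \eqref{mainB} in which $R$ is a singlet
describe the two theories already treated in \cite{Li}.

\section{Large Spin Double-Twist Operators}\label{sec:dt}

\subsection{Current Exchange}

The double-twist operators in $J\times J$ have anomalous dimensions
$\gamma/\ell$ at large spin $\ell$. Set $\eta=3-8\pi\lambda_{JJT}/C_J$.
This is proportional to the energy flux along the polarization axis and
vanishes for free fermions. For the leading parity even and parity odd
families, the results of Section 5.2.2 of \cite{LMP} read
\begin{align}
\gamma_{[JJ]_0}&=-\frac{8\delta^2}{\pi^4C_J}\,\gamma_J
-\frac{16\eta^2}{3\pi^4C_T},\\
\gamma_{[\widetilde{JJ}]_0}&=\frac{8\delta(1+2\delta)}{\pi^4C_J}\,\gamma_J
-\frac{32\eta(3-2\eta)}{3\pi^4C_T}.\label{odd}
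\end{align}
In the normalization used there, $\gamma_J=4,2,-2$ for $\SU(2)$ isospin
$0,1,2$. Degenerate families are averaged with their OPE weights.

These formulas assume that $J$ and $T$ are the only nontrivial operators
of twist at most one in $J\times J$. In our models $\sigma$ has isospin
at least $4$ and cannot appear. The weakly broken higher spin currents
have twist above one, so they drop out when $\ell\to\infty$ at fixed
$N$.

For $s\geq2$ we have $\delta>0$. Current exchange then has opposite
signs for the even and odd families in the same representation. So the
representation does not determine the sign of the gauge binding energy.
In particular, the gauge force is repulsive in the parity odd singlet.

\subsection{Including Gravity}

The last term in \eqref{odd} is attractive, but it can be made smaller
than the first. Take $N$ even and combine the fermions into Dirac
fermions. Add $\kappa\cN/2$ Dirac fermions of isospin zero that do not
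couple to $\sigma$. Give all the fermions unit charge under a dynamical
$\mathrm U(1)$ gauge field. We take their total number
$N_f=(1+\kappa)\cN/2$ to be even, so that parity is preserved. No
symmetric marginal operator is introduced.

The photon gives a new 4-particle amplitude. It does not interfere with
$\sigma$ exchange at this order, since a pair produced by the photon is
antisymmetric in its $O(N)$ indices, or is made of the new fermions.
Such a pair is an $\SU(2)$ singlet, so by \eqref{dipole} only the
particles that emit the photon contribute to the flux.

By current conservation we may use $\epsilon=p_1/p_1^0$. Then only the
diagram with the current on leg 2 survives. It equals $\bar\xi v_1$ for
the emission of a scalar and $\bar\xi\gamma^\mu v_1$ for the emission of
a photon, with the same real spinor $\xi$. By the 3d Fierz identity, the
second expression squared and summed over polarizations equals the first
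expression squared. The induced photon propagator is $16/(N_f|p|)$,
while a singlet $\sigma$ gives $16/(\cN|p|)$. The photon therefore
contributes like a singlet $R$ with $\cN$ replaced by $N_f$:
\begin{equation}\label{gauged}
\delta=\frac{\delta_s}N-\frac{32}{9\pi^2N_f}+O(N^{-2}).
\end{equation}
The second term alone is the correction for the flavor currents of
QED$_3$, one of the numbers requested in \cite{HRSV}.

Fix $s\geq2$. For large $\kappa$, the coefficient of $1/N$ in
\eqref{gauged} exceeds $\delta_s/2$. The coefficient of $1/N$ in $\eta$
stays bounded, since $\sigma$ emission is independent of $\kappa$ and
photon emission decreases as $1/(1+\kappa)$. On the other hand,
$C_T/C_J$ is proportional to $1+\kappa$. Choosing first $\kappa$ and
then $N$ large, we obtain for the singlet
\begin{equation}
\gamma_{[\widetilde{JJ}]_0}
=\frac{32}{\pi^4C_J}\left[\delta-\frac{C_J}{C_T}\,\eta+O(N^{-2})\right]>0 .
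\end{equation}
In the AdS description, two gauge bosons in a neutral state repel at
asymptotically large distance, with all forces taken into account.

\section{Discussion}\label{sec:disc}

Energy flux and charge flux enter the lightcone bootstrap in the same
way, but unitarity does not make the charge flux positive, even on
average in a state created by the current itself. The reason is visible
in \eqref{dipole}. When $C_R>2C_r$, the two particles in a pair have
aligned charges, and their term enters with a negative weight. Whether
that term dominates is a dynamical question. It can dominate for
fermions, and it cannot for scalars. In practice, this means that
\eqref{conj} should not be imposed in the bootstrap of non-Abelian
currents, since doing so excludes physical theories.

Two questions remain open. The first is whether the lower bound
$\lam\geq C_J/8\pi$ holds in general. Equation \eqref{mainB} confirms it
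for a large class of models, but only because of the numerical values of
two integrals. The second is how large $\lam/C_J$ can be. Our violations
are of order $1/N$, and the numerical bootstrap of \cite{HRSV} could
test whether much larger ones are allowed.

\appendix

\section{The Triangle Vertex}\label{app:tri}

We work in Euclidean signature, with $\int=\int d^3l/(2\pi)^3$. Let $u$
and $u'=u+q$ be the momenta on the $\sigma$ line. Put $a=l+u$, $b=l+u'$
and $\Sigma=|u|+|u'|+|q|$. For $\epsilon\cdot q=0$ we need
\begin{equation}
\int\frac1{l^2a^2}=\frac1{8|u|},\qquad
\int\frac1{l^2a^2b^2}=\frac1{8|u||u'||q|},\qquad
\int\frac{\epsilon\cdot a}{l^2a^2b^2}
=\frac{\epsilon\cdot u}{8|u||u'|\Sigma}.
\end{equation}
The first two are standard. The third follows from them by expanding the
vector integral in $u,u'$ and contracting with these two momenta.

The fermion bubble is
$|u|=-8\int\tr[\slashed l\slashed a]/(l^2a^2)$. Inserting the current
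replaces $\slashed a/a^2$ by
$-\slashed b\slashed\epsilon\slashed a/(a^2b^2)$. The trace is
\begin{equation}
\tr[\slashed l\slashed b\slashed\epsilon\slashed a]
=2l^2\,\epsilon\cdot a+(a^2+b^2-q^2)\,\epsilon\cdot u
+(q^2-u^2-u'^2)\,\epsilon\cdot a .
\end{equation}
Its first term integrates to zero. The other two show that the insertion
turns $|u|$ into
\begin{equation}
\frac{\epsilon\cdot u}{|u||u'|}
\left[|u|+|u'|-|q|+\frac{q^2-u^2-u'^2}\Sigma\right]
=\frac{2\epsilon\cdot u}\Sigma .
\end{equation}
For $\epsilon=q$ the insertion is a difference of two propagators and
gives $|u'|-|u|$. For a general polarization the vertex is therefore
\begin{equation}
\Gamma_E=\frac1\Sigma\left[\epsilon\cdot(u+u')
+\frac{|u'|-|u|}{|q|}\,\epsilon\cdot q\right].
\end{equation}
For scalars, the insertion replaces $1/a^2$ by
$-\epsilon\cdot(a+b)/(a^2b^2)$. This turns the bubble $1/|u|$ into
$-\Gamma_E/(|u||u'|)$. In the continuation to timelike momenta,
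$(|u'|,|u|,|q|)\to-i(m,m',1)$ with a common phase. We obtain
\eqref{Gamma} in both cases.

\section{Checks}

The derivation above does not rely on the two checks summarized here.

\subsection{Energy Flux}

Take $R$ to be a singlet, and weight each particle by its energy. The
analogue of $f_0$ is then $16(K_1+K_3)/(\pi^2\cN)$. Here
$K_l=\int dm\,dm'\,\<2p_l^0(A_1-A_2)^2\>$, with the polarization
determined by $\bm n_l$. The averages \eqref{avg} give
\begin{align}
K_1^F&=\int dm\,dm'\,4m^2\Big[\frac1S-\frac{m'(1+S^2)}{2S^2}\Big]
=\frac{16}{45},\nonumber\\
K_1^B&=\int dm\,dm'\,\frac{2m^2m'(1-S^2)}{S^2}=\frac1{45},\\
K_3^F=K_3^B&=\int dm\,dm'\,2m'\Big[1+m^2-\frac{m'}{E'}\Big]
=\frac{\pi^2}8-\frac{17}{15}.\nonumber
\end{align}
The resulting fluxes are
$\frac2\cN\big(1-\frac{56}{9\pi^2}\big)$ for fermions and
$\frac2\cN\big(1-\frac{80}{9\pi^2}\big)$ for scalars. They agree with
Eqs.~(1.3) and (1.1) of \cite{GL}, which were obtained from Euclidean
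loop diagrams. This tests the leg amplitudes and the overall
normalization.

\subsection{A Sum Rule for the Charge Flux}

The second check involves the triangle and the charge detector. Take $N$
Dirac fermions $\psi_a$ and $N$ Dirac fermions $\psi_b$, with a complex
$\sigma$ coupled to $\psi_a\psi_b$. Let $J$ and $J'$ be the Abelian
currents under which $(\psi_a,\psi_b)$ have charges $(-1,1)$ and
$(\frac12,\frac12)$. Let $O=\bar\psi_b\psi_b$. The correlator
$\<JJ'O\>$ has a single parity odd structure, which is symmetric in the
two currents. Conformal symmetry therefore requires
\begin{equation}\label{sum}
2\pi\<O|\cQ(\bm n)|J'\>-2\pi\<O|\cQ'(\bm n)|J\>=0 .
\end{equation}
We take $\bm\epsilon\perp\bm n$, and choose phases so that each term
equals $+N/4$ at leading order.

Inserting $O$ on leg 2 gives the amplitude $B=k\sin\theta/(E'-x)$, and
leg 4 contributes equally. The 4-particle part of \eqref{sum} is
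$\frac2{\pi^2}\int dm\,dm'\,X$, where
\begin{align}
X&=\Big\<B\big[\bm n_2\times\bm a_1-\bm n_1\times\bm a_2
-(\bm n_2-\bm n_1)\times\bm W+\bm n_3\times(\bm a_2-\bm a_1)\big]\Big\>
\nonumber\\
&=\Big[\frac{m(1+m)}{E+m}+\frac{2m^2}{m'^2-m^2}\Big]\frac{1-S^2}S
+\Big[\frac{m'(1+m')}{E'+m'}-\frac{2m'^2}{m'^2-m^2}\Big]\frac{k^2}{m'E'} .
\end{align}
The pole at $m=m'$ cancels between the two terms. Their principal value
integrals are $-\frac1{12}-\frac{\pi^2}{16}+\frac13\log2$ and
$-\frac5{12}+\frac{\pi^2}{16}-\frac13\log2$. So the 4-particle part
equals $-1/\pi^2$.

The 2-particle part is $NV/2$, where $V$ is the one-loop form factor of
$J'-\frac12J$ in the $\psi_b\bar\psi_b$ state. It is given by
$V=-\frac8N(V_1+V_2-V_0)$. The terms $V_1$ and $V_2$ come from attaching
the current to the internal fermion and to the internal $\sigma$. With
Euclidean momenta $p^2=p'^2=0$, $(p-p')^2=1$ and a cutoff $\Lambda$,
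Feynman parameters give
\begin{align}
V_1&=\int\frac{l^2-2l_\perp^2}{|l|(p-l)^2(p'-l)^2}
=\frac1{2\pi^2}\int_0^1dc\,c^2\log\frac\Lambda{2c}
=\frac{\log\frac\Lambda2+\frac13}{6\pi^2},\\
V_2&=-\int\frac{2l_\perp^2}{l^2|p-l||p'-l|\,(|p-l|+|p'-l|+1)}\nonumber\\
&=-\frac1{4\pi^2}\int_0^1dc\,(1-c^2)
\Big[\log\frac{2\Lambda}{1+c}-\frac c{1+c}\Big]
=-\frac{\log\frac\Lambda2+\frac56}{6\pi^2}.
\end{align}
Here $l_\perp$ is the component orthogonal to $p$ and $p'$. At zero
momentum transfer the two diagrams combine into a total derivative, with
surface term $V_0=1/(6\pi^2)$. The Ward identity requires this term to
be subtracted. Thus $V=2/(\pi^2N)$, and the 2-particle part equals
$+1/\pi^2$. The two parts cancel, as \eqref{sum} demands.

\end{document}
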